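\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\wt}{\widetilde}

\title{Polish presentations of orbit equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an intrinsic characterization of the orbit equivalence relations of Polish group actions, whether Borel or not. A \emph{Polish presentation} of an analytic equivalence relation is a Polish space of witnesses to equivalence, with open endpoint maps, that obeys a local cancellation axiom. No composition of witnesses is assumed. We prove that every equivalence relation with a Polish presentation is classwise Borel isomorphic to an orbit equivalence relation, and becomes one after multiplication by the indiscrete relation on Cantor space. This extends Chen's representation theorem for classwise Polish equivalence relations to the analytic case. It also shows that open Polish Kan complexes have the same spaces of components as Polish group actions.

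We then determine when the action can be found on the given space. We also show that Borel bireducible Borel orbit equivalence relations with uncountable orbits are Borel isomorphic.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns a recognition problem in the descriptive set theory of Polish groups. An \defn{orbit equivalence relation} is the equivalence relation induced by a Borel action of a Polish group on a standard Borel space. Such relations are analytic, and central examples, such as isomorphism of countable graphs and isometry of Polish metric spaces, are not Borel; see \cite{BK,Gao}. The problem is to say which equivalence relations arise in this way, without being handed a group.

For countable groups, the answer is the Feldman--Moore theorem \cite{FM}. Locally compact groups were treated by Kechris \cite{K92,K94}. For general Polish groups, a long-standing candidate has been \emph{idealisticity} \cite{K92,KL}, which abstracts the meager ideals of the orbits. This is not enough for analytic relations: there is an idealistic analytic equivalence relation with Borel classes that is not classwise Borel isomorphic to any orbit equivalence relation. The example is Becker's. The stated property was proved under analytic determinacy by Calderoni--Motto Ros \cite{CMR}, and in ZFC by K\"oksal--Lichman--Solecki \cite{KLS}.

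Chen \cite{C25}, building on \cite{Ram,Lup,C19}, abstracted the topologies of the orbits instead. He showed that a \emph{Borel} equivalence relation with a suitably uniform family of Polish topologies on its classes is bireducible with an orbit equivalence relation. His theorem reaches a non-Borel relation only if that relation already comes with a groupoid, and he proposed the extension to analytic equivalence relations as a further problem \cite[\S1.6]{C25}. We give such an extension here.

\subsection{Polish presentations}

An equivalence relation $E\subseteq X^2$ is analytic when it is the image of a Polish space $R$ under a continuous map $(\sigma,\tau):R\to X^2$. We think of $r\in R$ as a witness leading from $\sigma(r)$ to $\tau(r)$. For $A\subseteq R$, put
\[
\wt A:=\{(\sigma(r),\tau(r))\mid r\in A\}\subseteq E .
\]
We compose relations from left to right, so that $x\,ST\,z$ means $\exists y\,(x\,S\,y\text{ and }y\,T\,z)$.

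\begin{definition}\label{def:pres}
Let $E$ be an equivalence relation on a standard Borel space $X$. A \defn{Polish presentation} of $E$ consists of a compatible Polish topology on $X$, a Polish space $R$, continuous maps $\sigma,\tau:R\to X$ with $\wt R=E$, and a continuous involution $r\mapsto r^{-1}$ of $R$ exchanging $\sigma$ and $\tau$, such that:
\begin{enumerate}[label=(\roman*)]
\item (\defn{overtness}) $\sigma$ is an open map;
\item (\defn{cancellation}) whenever $\tau(c)=\tau(a)$ and $O\ni c$ is open, there are open $C\ni c$ and $A\ni a$ with
$\wt C\,\wt A^{-1}\wt A\subseteq \wt O$.
\end{enumerate}
\end{definition}

Cancellation says that if we go approximately along $c$, then approximately back and forth along $a$, we arrive at a point that some witness near $c$ would also have reached. It concerns only the analytic sets $\wt A$, and does not ask us to choose that witness.

A presentation induces a Polish topology on each class (Proposition~\ref{prop:metric}). As $A$ ranges over a basis of $R$, the sections of the sets $\wt A$ form bases for these topologies, and the projections of these sets are open. So Definition~\ref{def:pres} is an analytic counterpart of the Borel-overt classwise Polish equivalence relations of \cite[1.1]{C25}.

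Two equivalence relations are \defn{classwise Borel isomorphic} if there are Borel reductions in both directions that induce mutually inverse bijections between the quotients. Let $I$ be the equivalence relation on $2^\N$ with one class. Our main result is the following.

\begin{theorem}[see Sections~\ref{sec:gpd} and \ref{sec:lift}]\label{thm:main}
Every orbit equivalence relation has a Polish presentation. Conversely, if $E$ has a Polish presentation, then $E$ is classwise Borel isomorphic to an orbit equivalence relation.

Consequently, the following are equivalent for any equivalence relation $E$ on a standard Borel space:
\begin{enumerate}[label=(\alph*)]
\item $E$ is classwise Borel isomorphic to an orbit equivalence relation;
\item $E\times I$ is an orbit equivalence relation;
\item $E\times I$ has a Polish presentation.
\end{enumerate}
\end{theorem}

Thus the algebra in the representation theorems for groupoids can be discarded, as far as the equivalence relation is concerned. For instance, associativity is not needed (Example~\ref{ex:loop}). Nor is anything gained by passing to higher groupoids, in which composites are not unique:

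\begin{corollary}[see Example~\ref{ex:kan}]\label{cor:kan}
Let $X_0,X_1,X_2$ be Polish spaces of vertices, edges and triangles, with continuous face maps obeying the simplicial identities. Suppose that both face maps $X_1\to X_0$ and all three horn maps $X_2\to X_1\times_{X_0}X_1$ are open surjections. Then the connectedness relation on $X_0$ is classwise Borel isomorphic to an orbit equivalence relation.
\end{corollary}

\subsection{Realization on the given space}

The factor $I$ in Theorem~\ref{thm:main} cannot always be removed (Example~\ref{ex:compact}). The next result says exactly when it can, and so characterizes the orbit equivalence relations themselves.

\begin{theorem}[see Section~\ref{sec:lift}]\label{thm:exact}
An equivalence relation $E$ on a standard Borel space $X$ is an orbit equivalence relation if and only if
\begin{enumerate}[label=(\alph*)]
\item $E$ has a Polish presentation;
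\item the union $X_c$ of the countable classes is Borel; and
\item the Cantor group $2^\N$ has a free Borel action on $X\setminus X_c$ preserving each class.
\end{enumerate}
\end{theorem}

For actions with uncountable orbits, the proof also shows that two usual notions of sameness coincide.

\begin{theorem}[see Section~\ref{sec:lift}]\label{thm:iso}
Let $E,F$ be orbit equivalence relations all of whose classes are uncountable. Every classwise Borel isomorphism between them is induced by a Borel isomorphism of the underlying spaces. If $E,F$ are Borel and Borel bireducible, then they are Borel isomorphic.

In particular, every Borel orbit equivalence relation with uncountable classes is induced by a free Borel action of a Polish group.
\end{theorem}

\subsection{Outline of the proof}

For Borel $E$, Chen treats $E$ itself as a groupoid. For non-Borel $E$, any standard Borel groupoid inducing $E$ has nontrivial isotropy, by the Lusin--Suslin theorem. A presentation supplies no isotropy groups, so we must construct them.

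We first put a metric $d$ on each class. It need not be Borel, so we cannot use it to build a Borel family of complete spaces. Instead we label a Cayley tree with witnesses, and measure the distance between two vertices using only those upper bounds for $d$ that can be certified from finitely many labels. Completing the tree in this Borel pseudometric gives the fibers of a groupoid. The bound by $d$ prevents the groupoid from merging distinct classes, while cancellation provides enough certificates to keep each class together.

\subsection{Other connections and open questions}

Several ingredients have precedents. The halving argument in Section~\ref{sec:metric} adapts Ramsay's lemma for paracompact groupoids \cite{Ram}. The completion in Section~\ref{sec:completion} follows the pattern of the left completions in \cite{C19}, and the certified pseudometric is akin to a Graev metric. Cancellation is a relational form of the Mal'tsev identity $p(a,a,c)=c$.

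Coding reals into orbits was studied by Arant--Kechris--Lutz \cite{AKL}. Our coding theorem (Theorem~\ref{thm:code}) uses pairings by small group elements inside nested Borel regions, as does the construction of Borel graphings in \cite{BG}; we claim no novelty for that device. For locally compact groups, it follows from Kechris's product decomposition \cite{K94}.

We do not know whether condition (c) of Theorem~\ref{thm:exact} is automatic when the presentation makes every class perfect. Also, our results describe Borel \emph{reducibility} to an orbit equivalence relation only as reducibility to a presented relation. They give no criterion for it in terms of forbidden subrelations.

\section{Preliminaries}

We use \cite{Kec} for classical descriptive set theory. By the Becker--Kechris theorem \cite[5.2.1]{BK}, every Borel action of a Polish group is continuous for some compatible Polish topology.

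A \defn{Borel-overt bundle of Polish spaces} is a Borel map $p:B\to X$ between standard Borel spaces with a Polish topology on each fiber, such that countably many Borel sets $U_i\subseteq B$ restrict to a basis of every fiber and each $p(U_i)$ is Borel. Continuous open maps between Polish spaces are examples.

\begin{proposition}[{\cite[\S2.6]{C25}, \cite[18.6]{Kec}}]\label{prop:select}
Let $p:B\to X$ be a Borel-overt bundle of nonempty Polish spaces, and $S\subseteq B$ be Borel. The set of $x$ such that $S$ is comeager in $p^{-1}(x)$ is Borel, and over this set $p$ has a Borel section with values in $S$.
\end{proposition}

A \defn{Borel-overt fiberwise Polish groupoid} is a standard Borel groupoid whose source map is such a bundle, and whose right translations are homeomorphisms between fibers. Its \defn{connectedness relation} relates two objects when there is a morphism between them.

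\begin{theorem}[{Chen \cite[1.2, 1.4, \S3.8]{C25}}]\label{thm:chen}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every Borel-overt fiberwise Polish groupoid is Borel equivalent to the action groupoid of a Polish group action. In particular, its connectedness relation is classwise Borel isomorphic to an orbit equivalence relation.
\item Every Borel orbit equivalence relation is Borel bireducible with one induced by a free action.
\item A Borel reduction between Borel orbit equivalence relations induces a classwise Borel isomorphism onto an invariant Borel subset of the codomain.
\end{enumerate}
\end{theorem}

\section{The classwise metric}\label{sec:metric}

In this section and the next, fix a Polish presentation of $E$. Both $\sigma$ and $\tau$ are open surjections. For open $A\subseteq R$, put
\[
H_A:=\wt A^{-1}\wt A=\{(\tau(a),\tau(a'))\mid a,a'\in A,\ \sigma(a)=\sigma(a')\}.
\]
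This is a reflexive symmetric relation on the open set $\tau(A)$.

\begin{lemma}\label{lem:half}
If $\tau(a)=\tau(c)$ and $A\ni a$ is open, then there is an open $C\ni c$ with $H_C\subseteq H_CH_C\subseteq H_A$.
\end{lemma}
\begin{proof}
Apply cancellation twice, with the roles of $a,c$ exchanged, to get open $A_1,A_2\ni a$ and $C_1,C_2\ni c$ with $\wt A_1H_{C_1}\subseteq\wt A$ and $\wt A_2H_{C_2}\subseteq\wt A_1$. We may assume $A_2\subseteq A$. Put $C:=C_1\cap C_2\cap\tau^{-1}(\tau(A_2))$. If $x\,H_C\,x'\,H_C\,x''$, choose $w$ with $w\,\wt A_2\,x$. Then $w\,\wt A_1\,x'$, so $w\,\wt A\,x''$. Since also $w\,\wt A\,x$, we get $x\,H_A\,x''$.
\end{proof}

\begin{proposition}\label{prop:metric}
There is a metric $d\le1$ on each $E$-class, with $d(x,x'):=\infty$ for inequivalent points, such that:
\begin{enumerate}[label=(M\arabic*)]
\item If $O\ni c$ is open, then there is $\delta>0$ such that $d(\tau(c),x)<\delta$ implies $\sigma(c)\,\wt O\,x$.
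\item For every $c\in R$ and $\varepsilon>0$, there are an open $C\ni c$ and $\delta>0$ such that for all $r,r'\in C$,
\[
d(\sigma(r),\sigma(r'))<\delta\implies d(\tau(r),\tau(r'))<\varepsilon .
\]
\end{enumerate}
The $d$-topology of each class $[x]_E$ is Polish and refines the topology inherited from $X$, and $\tau:\sigma^{-1}(x)\to([x]_E,d)$ is a continuous open surjection.
\end{proposition}
\begin{proof}
Let $\mathcal U$ be the filter of all $V\subseteq E$ such that every $a\in R$ has an open neighborhood $A$ with $H_A\subseteq V$. By Lemma~\ref{lem:half}, it is enough to check one $a$ in each $\tau$-fiber.

For open $A\subseteq R$ and closed $P\subseteq X$ with $P\subseteq\tau(A)$, put
\[
V_{P,A}:=\{(x,x')\in E\mid (x\in P\text{ or }x'\in P)\implies x\,H_A\,x'\}.
\]
This symmetric relation is in $\mathcal U$: use $A$ over points of $P$, and $\tau^{-1}(X\setminus P)$ over the others. If the sets $P_i$ form a locally finite family, then $\bigcap_iV_{P_i,A_i}\in\mathcal U$ as well, since only finitely many of the conditions matter near a given point.

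Let $V\in\mathcal U$. By Lemma~\ref{lem:half}, the open sets $\tau(C)$ with $H_CH_C\subseteq V$ cover $X$. Take a locally finite closed cover by sets $P_i\subseteq\tau(C_i)$ with $C_i$ of this kind, and put $W:=\bigcap_iV_{P_i,C_i}\in\mathcal U$. If $x\,W\,x'\,W\,x''$ and $x'\in P_i$, then $x\,H_{C_i}\,x'\,H_{C_i}\,x''$. Hence $WW\subseteq V$.

For each $A$ in a countable basis of $R$, choose countably many closed $P\subseteq\tau(A)$ whose interiors cover $\tau(A)$. By the preceding paragraph, there are symmetric $V_n\in\mathcal U$ with $V_0=E$ and $V_{n+1}^3\subseteq V_n$, such that each of the chosen $V_{P,A}$ contains some $V_n$. The metrization lemma \cite[6.12]{Kel}, applied on each class, gives a pseudometric $d\le 1$ such that the sets $\{d<\varepsilon\}$ generate the same filter on $E$ as the $V_n$. Thus each $\{d<\varepsilon\}$ is in $\mathcal U$, and
\begin{itemize}
\item[$(*)$] if $A$ is open and $x\in\tau(A)$, there are an open $N\ni x$ in $X$ and $\delta>0$ such that $x'\in N$ and $d(x',x'')<\delta$ imply $x'\,H_A\,x''$.
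\end{itemize}
Taking $A=\tau^{-1}(U)$ for open $U\subseteq X$ shows that $d$ is a metric refining the topology of $X$.

For (M1), cancellation gives open $C,A\ni c$ with $\wt CH_A\subseteq\wt O$; now apply $(*)$ at $\tau(c)$.

For (M2), choose an open $O\ni c$ with $H_O\subseteq\{d<\varepsilon\}$. Applying cancellation to $c^{-1}$ and inverting, we get open $C\ni c$ and $A\ni c^{-1}$ with $H_A\wt C\subseteq\wt O$. Take $N,\delta$ from $(*)$ at $\sigma(c)\in\tau(A)$, and shrink $C$ so that $C\subseteq O\cap\sigma^{-1}(N)$. If $r,r'\in C$ and $d(\sigma(r),\sigma(r'))<\delta$, then $\sigma(r)\,H_A\,\sigma(r')\,\wt C\,\tau(r')$, so $\sigma(r)\,\wt O\,\tau(r')$. Since $r\in O$, we conclude $\tau(r)\,H_O\,\tau(r')$.

Finally, the surjection $\tau:\sigma^{-1}(x)\to([x]_E,d)$ is continuous by (M2) and open by (M1). So its image is Polish by Sierpi\'nski's theorem \cite[8.19]{Kec}.
\end{proof}

\section{From presentations to groupoids}\label{sec:gpd}

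\subsection{Rich labelings}

Let $\Gamma$ be the free group on $g_0,g_1,\dotsc$, regarded as a tree in which $u$ is adjacent to each $g_iu$. All subtrees below contain $1$ unless they are explicitly translated. A \defn{labeling} $y$ assigns a point $y(u)\in X$ to each vertex and a witness $y(u,v)\in R$ to each oriented edge, so that
\[
\sigma(y(u,v))=y(u),\qquad y(v,u)=y(u,v)^{-1}.
\]
The labelings form a Polish space $Y$ in the product topology. The group $\Gamma$ acts continuously on $Y$ by $(\gamma y)(u):=y(u\gamma)$ and $(\gamma y)(u,v):=y(u\gamma,v\gamma)$.

For an $E$-class $\Omega$, let $Y_\Omega$ be the set of labelings with vertex labels in $\Omega$. We give it the finer topology in which vertex labels converge in $d$ and edge labels converge in $R$. It is a closed subspace of a countable product of Polish spaces, hence Polish.

For a finite subtree $K$, let $P^K$ be the Polish space of triples $(a,b,k)$ in which $a,b\in R$, $k$ is a labeling of $K$, $\tau(a)=\sigma(b)$, and $\tau(b)=k(1)$. The projection $(a,b,k)\mapsto\sigma(a)$ is continuous and open, being a composite of pullbacks of $\sigma$. By (M2) and induction along the edges,
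\begin{equation}\label{eq:fiber}
\text{on each fiber of $P^K\to X$, all vertex labels are $d$-continuous.}
\end{equation}
A labeling $y$ and an element $\gamma=g_jg_i$ with $i\ne j$ determine the \defn{pattern}
\[
\bigl(y(1,g_i),\ y(g_i,\gamma),\ (\gamma y)|K\bigr)\in P^K .
\]

\begin{definition}
A labeling $y$ is \defn{rich} if for every $u\in\Gamma$ and every finite subtree $K$, the patterns of $uy$ are dense in the fiber of $P^K$ over $y(u)$.
\end{definition}

\begin{lemma}\label{lem:rich}
The rich labelings form a $\Gamma$-invariant $G_\delta$ subset of $Y$, comeager in each $Y_\Omega$. There is a Borel map $x\mapsto y_x$ such that $y_x$ is rich and $y_x(1)=x$.
\end{lemma}
\begin{proof}
Richness amounts to countably many requirements, indexed by $u$, $K$ and a basic open $W\subseteq P^K$: if $y(u)$ is in the projection of $W$, then some pattern of $uy$ is in $W$. Each requirement is $G_\delta$, since that projection is open.

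Every labeling of a finite subtree extends to a rich labeling. Indeed, we may alternate between labeling one more edge and meeting a requirement at an already labeled vertex $u$. For the latter, take distinct $i,j$ exceeding all indices used so far or in $K$. The path $u,g_iu,g_jg_iu$ together with $Kg_jg_iu$ meets the labeled part only in $u$, so it can be labeled by any element of $P^K$ over $y(u)$.

Hence the rich labelings are dense in each $Y_\Omega$, and in each fiber of the continuous open map $y\mapsto y(1)$. Proposition~\ref{prop:select} gives the last assertion.
\end{proof}

\subsection{Certified distances}

For each rational $\varepsilon>0$, fix a countable open cover $\mathcal C_\varepsilon$ of $R$ by sets $C$ as in (M2), with corresponding constants $\delta(C,\varepsilon)$.

\begin{definition}
For $y\in Y$, let $(\sim^y_\varepsilon)$, for rational $\varepsilon>0$, be the least family of reflexive relations on $\Gamma$ obeying the following rule. If $(u,v)$ and $(u',v')$ are oriented edges whose labels lie in a common $C\in\mathcal C_\varepsilon$, and $u\sim^y_\delta u'$ for some $\delta\le\delta(C,\varepsilon)$, then $v\sim^y_\varepsilon v'$.

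The \defn{certified distance} $D_y(u,v)$ is the minimum of $1$ and the infimum of $\sum_i\varepsilon_i$ over all finite chains $u=u_0\sim^y_{\varepsilon_1}u_1\sim^y_{\varepsilon_2}\dotsb\sim^y_{\varepsilon_n}u_n=v$.
\end{definition}

The relations $\sim^y_\varepsilon$ are symmetric, so $D_y$ is a pseudometric. By (M2) and induction, $u\sim^y_\varepsilon v$ implies $d(y(u),y(v))<\varepsilon$. The rule does not refer to the root. Hence
\begin{equation}\label{eq:D}
d(y(u),y(v))\le D_y(u,v),\qquad D_{\gamma y}(u,v)=D_y(u\gamma,v\gamma).
\end{equation}
A derivation of $u\sim^y_\varepsilon v$ uses finitely many open conditions on $y$. So $y\mapsto D_y(u,v)$ is upper semicontinuous on $Y$.

\begin{lemma}\label{lem:dense}
Let $y\in Y_\Omega$ be rich.
\begin{enumerate}[label=(\alph*)]
\item $\Gamma y$ is dense in $Y_\Omega$.
\item For every finite subtree $K$ and $\eta>0$, the closure in $Y_\Omega$ of
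\[
\{\gamma y\mid D_y(u,u\gamma)<\eta\text{ for all }u\in K\}
\]
is a neighborhood of $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Given $y'\in Y_\Omega$ and a finite subtree $K'$, choose $a,b$ so that $(a,b,y'|K')\in P^{K'}$ lies over $y(1)$. This triple is a limit of patterns of $y$. By \eqref{eq:fiber}, the corresponding $\gamma y$ converge to $y'$ on $K'$ in the sense of $Y_\Omega$.

(b) Working from the leaves of $K$ toward $1$, choose rationals $0<\varepsilon_u<\eta$ for $u\in K$, and for each edge $(u,v)$ of $K$ directed away from $1$ a set $C_v\in\mathcal C_{\varepsilon_v}$, so that
\[
y(u,v)\in C_v,\qquad \varepsilon_u\le\delta(C_v,\varepsilon_v).
\]
Choose $a\in R$ with $\tau(a)=y(1)$, and $A\in\mathcal C_{\varepsilon_1}$ containing $a$. By (M1), $y$ has a neighborhood $N$ in $Y_\Omega$ such that every $y'\in N$ satisfies $\sigma(a)\,\wt A\,y'(1)$, as well as $y'(u,v)\in C_v$ for all of these edges.

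Let $y'\in N$, and let $K'\supseteq K$ be a finite subtree. Choose $a'\in A$ with $\sigma(a')=\sigma(a)$ and $\tau(a')=y'(1)$. Then $(a^{-1},a',y'|K')$ is a limit of patterns of $y$. Suppose the pattern at $\gamma=g_jg_i$ is close enough to it. Then the edges $(g_i,1)$ and $(g_i,\gamma)$ both have labels in $A$, so $1\sim^y_{\varepsilon_1}\gamma$. Likewise the edges $(u,v)$ and $(u\gamma,v\gamma)$ both have labels in $C_v$. By induction along $K$, we get $u\sim^y_{\varepsilon_u}u\gamma$ for all $u\in K$. As in (a), these $\gamma y$ converge to $y'$ on $K'$.
\end{proof}

\subsection{The completion}\label{sec:completion}

To make the certified distance continuous, we treat it as an extra coordinate. Let $Z$ be the Polish space of pairs $(y,D)$, where $y\in Y$ and $D\le1$ is any pseudometric on $\Gamma$. Let $\Gamma$ act by $\gamma(y,D):=(\gamma y,D(\cdot\,\gamma,\cdot\,\gamma))$. By \eqref{eq:D}, the Borel injection
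\[
y\longmapsto\hat y:=(y,D_y)
\]
is equivariant. Fix a complete compatible metric $d_Z\le1$ on $Z$, and enumerate $\Gamma=\{w_0,w_1,\dotsc\}$. For $z=(y,D)\in Z$, define a pseudometric on $\Gamma$ by
\[
\rho_z(u,v):=\sum_k2^{-k-2}\bigl(D(w_ku,w_kv)+d_Z(w_kuz,w_kvz)\bigr).
\]
It depends continuously on $z$, and $\rho_{\gamma z}(u,v)=\rho_z(u\gamma,v\gamma)$. Each left translation of $\Gamma$ is uniformly continuous for $\rho_z$, and so is the map $u\mapsto uz$.

Let $M_z$ be the Hausdorff completion of $(\Gamma,\rho_z)$. We use the same notation for elements of $\Gamma$ and their images in $M_z$. Left translation extends to an action of $\Gamma$ on $M_z$, and $u\mapsto uz$ extends to a continuous equivariant map $e:M_z\to Z$. For $p\in M_z$,
\[
\rho_z(up,vp)=\rho_{e(p)}(u,v),
\]
since both sides are continuous in $p$ and agree for $p\in\Gamma$. So $u\mapsto up$ extends to an equivariant isometric embedding
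\[
\iota_p:M_{e(p)}\to M_z,\qquad\text{with }\iota_p(1)=p\text{ and }e\circ\iota_p=e .
\]
Let $\G_z$ be the set of $p\in M_z$ such that $\iota_p$ is onto, i.e., such that $\Gamma p$ is dense. This is a $G_\delta$ set containing $\Gamma$.

\begin{lemma}\label{lem:gpd}
Regard $p\in\G_z$ as a morphism $z\to e(p)$, and put $q\cdot p:=\iota_p(q)$ for $q\in\G_{e(p)}$. Then $\G:=\bigsqcup_z\G_z$ is a Borel-overt fiberwise Polish groupoid on $Z$.
\end{lemma}
\begin{proof}
We have $\iota_{q\cdot p}=\iota_p\circ\iota_q$, since both maps send $u\in\Gamma$ to $u\iota_p(q)$. Hence $q\cdot p\in\G_z$, and composition is associative. The identity at $z$ is $1\in M_z$, and the inverse of $p$ is $\iota_p^{-1}(1)$. Right translation by $p$ is the isometry $\iota_p$.

Identify $p\in M_z$ with the pair $(z,\varphi)$, where $\varphi:=\rho_z(p,\cdot)\in[0,1]^\Gamma$. The pairs so obtained are exactly those with $\inf\varphi=0$ and
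\[
|\varphi(u)-\varphi(v)|\le\rho_z(u,v)\le\varphi(u)+\varphi(v)\quad\text{for all }u,v,
\]
so they form a Borel set. Let $u_n(p)$ be the first $u\in\Gamma$ with $\varphi(u)<2^{-n}$. This is a Borel function of $p$, and $u_n(p)\to p$. Taking limits shows that $e$, the $\Gamma$-action, the set $\G$, and the product $q\cdot p=\lim_nu_n(q)p$ are Borel. Inversion is Borel because its graph is. Finally, the balls of rational radius around elements of $\Gamma$ form a countable Borel fiberwise basis, and each of them meets every fiber.
\end{proof}

\subsection{The connectedness relation}

\begin{lemma}\label{lem:generic}
Let $y\in Y_\Omega$ be rich.
\begin{enumerate}[label=(\alph*)]
\item For comeager many $p\in\G_{\hat y}$, we have $e(p)=\hat y'$ for some rich $y'\in Y_\Omega$.
\item For comeager many $y'\in Y_\Omega$, there is a morphism $\hat y\to\hat y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
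By \eqref{eq:D}, the map $j:(\Gamma,\rho_{\hat y})\to Y_\Omega$, $\gamma\mapsto\gamma y$, is continuous. We claim that it takes every nonempty open set to a somewhere dense set. By equivariance, and since translates of $y$ are rich, it suffices to consider a ball $\{\gamma\mid\rho_{\hat y}(\gamma,1)<\varepsilon\}$. Note that
\[
|D_{\gamma y}(u,v)-D_y(u,v)|\le D_y(u,u\gamma)+D_y(v,v\gamma).
\]
Hence there are a finite subtree $K$, an $\eta>0$, and an open $W\ni y$ in $Y$ such that the ball contains every $\gamma$ with $\gamma y\in W$ and $D_y(u,u\gamma)<\eta$ for all $u\in K$. The claim follows from Lemma~\ref{lem:dense}(b).

Since $Y_\Omega$ is Polish, Kuratowski's theorem \cite[3.8]{Kec} extends $j$ to a continuous map $j:M'\to Y_\Omega$ on a $G_\delta$ set with $\Gamma\subseteq M'\subseteq\G_{\hat y}$. By the claim, preimages of closed nowhere dense sets are nowhere dense. So preimages of meager sets are meager.

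The functions $y'\mapsto D_{y'}(u,v)$ are upper semicontinuous on $Y_\Omega$, so their common continuity points form a dense $G_\delta$ set. Let $Q$ be the set of rich labelings among these points. It is a dense $G_\delta$ by Lemma~\ref{lem:rich}, so $M'':=j^{-1}(Q)$ is comeager in $\G_{\hat y}$. Let $p\in M''$ and $y':=j(p)$, and take $\gamma_n\to p$ with $\gamma_n\in\Gamma$. Then $\gamma_ny\to y'$ in $Y_\Omega$, whence
\[
e(p)=\lim_n(\gamma_ny,D_{\gamma_ny})=(y',D_{y'})=\hat y'.
\]
This proves (a).

For (b), let $N\subseteq Y_\Omega$ be nonempty and open. By Lemma~\ref{lem:dense}(a), $j^{-1}(N)$ is nonempty and open in $M'$. So $M''\cap j^{-1}(N)$ is nonmeager, and therefore so is $j(M'')\cap N$. The analytic set $j(M'')$ has the Baire property and is nonmeager in every nonempty open set, so it is comeager.
\end{proof}

\begin{theorem}\label{thm:rep}
If $E$ has a Polish presentation, then $E$ is classwise Borel isomorphic to an orbit equivalence relation.
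\end{theorem}
\begin{proof}
We first check that for rich $y,y'$,
\begin{equation}\label{eq:red}
y(1)\,E\,y'(1)\iff\text{there is a morphism }\hat y\to\hat y'.
\end{equation}
If $y,y'$ lie in the same $Y_\Omega$, then the two comeager sets given by Lemma~\ref{lem:generic}(b) meet, so $\hat y,\hat y'$ are connected. Conversely, a morphism $\hat y\to\hat y'$ induces a homeomorphism $\G_{\hat y'}\to\G_{\hat y}$ preserving $e$. So by Lemma~\ref{lem:generic}(a), some labeling has its vertex labels both in the class of $y(1)$ and in that of $y'(1)$.

Let $Z_1:=\{\hat y\mid y\text{ rich}\}$, a Borel set, and
\[
Z_2:=\{z\in Z\mid e(p)\in Z_1\text{ for comeager many }p\in\G_z\}.
\]
Then $Z_2$ is $\G$-invariant, is Borel by Proposition~\ref{prop:select}, and contains $Z_1$ by Lemma~\ref{lem:generic}(a). The same proposition gives a Borel choice, for each $z\in Z_2$, of a rich labeling $y^z$ such that $z$ is connected to $\widehat{y^z}$. By \eqref{eq:red}, the Borel maps $x\mapsto\widehat{y_x}$ and $z\mapsto y^z(1)$ form a classwise Borel isomorphism between $E$ and the connectedness relation of $\G|Z_2$. Now apply Lemma~\ref{lem:gpd} and Theorem~\ref{thm:chen}(a).
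\end{proof}

\section{Exact realization}

\subsection{Coding in orbits}

Call an equivalence relation $E$ on $X$ \defn{absorbing} if there is a Borel injection $J:X\times2^\N\to X$ with $J(x,r)\,E\,x$ for all $x,r$. Clearly $E\times I$ is always absorbing, and so is any equivalence relation containing an absorbing one.

\begin{lemma}\label{lem:parts}
The vertex set of a locally countable Borel graph without isolated vertices has a Borel partition into sets of size $2$ or $3$, any two points in the same part being at graph distance at most $3$.
\end{lemma}
\begin{proof}
By \cite{FM}, the edges are a countable union of Borel matchings, so a greedy construction gives a Borel maximal matching. Attach each unmatched vertex to a neighbor in a Borel way; that neighbor is matched. Each matched edge with its attached vertices forms a countable set of size at least $2$ and diameter at most $3$. Choosing an endpoint of the edge, we may enumerate these sets in a Borel way by Lusin--Novikov, and then cut them into pairs and triples.
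\end{proof}

\begin{theorem}\label{thm:code}
Every orbit equivalence relation with uncountable classes is absorbing.
\end{theorem}
\begin{proof}
Let $G$ act continuously on a Polish space $X$ with uncountable orbits. Stabilizers are then closed and nowhere dense. Fix a countable dense subgroup $\Lambda\le G$, a complete compatible metric $d_c$ on $G$, and a right-invariant compatible metric $d_r$. Put $V_k:=\{g\mid d_r(g,1)<2^{-k}\}$.

Call a Borel set $X'\subseteq X$ \emph{large} if it is $\Lambda$-invariant and, for each $x\in X$, contains $gx$ for comeager many $g$. For a Borel map $\varphi$ from a large set to a countable set, define a partial Borel map $\varphi^*$ on $X$ by
\[
\varphi^*(x)=s\iff\exists k\ (\varphi(gx)=s\text{ for comeager many }g\in V_k).
\]
By the Baire property of the maps $g\mapsto\varphi(gx)$, we have $\varphi^*=\varphi$ on a large set.

We construct large sets $X_0\supseteq X_1\supseteq\dotsb$ and Borel maps on $X_n$ giving a number $k_n\in\N$, a bit $b_n$, and a finite set $S_n\subseteq\Lambda$. Write $\varphi_n:=(k_m,b_m,S_m)_{m<n}$. Given $\varphi_n$, pass to a large set on which $\varphi_n^*=\varphi_n$, and let $k_n(x)$ be the least $k$ witnessing this at $x$. Put $\psi:=(\varphi_n,k_n)$, and pass to a smaller large set $X_n$ on which $\psi^*=\psi$. For each value $s$ of $\psi$, choose a symmetric open $W_s\ni1$ such that every $g\in W_s^3$ satisfies
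\begin{equation}\label{eq:small}
g\in V_{k_m+n+2}\ \ (m\le n),\qquad d_c(g\gamma,\gamma)<2^{-n}\ \ (\gamma\in S_{n-1}\dotsm S_0).
\end{equation}
Here $k_m,S_m$ denote the entries of $s$, and the empty product is $\{1\}$.

Join distinct $x,x'\in X_n$ when $\psi(x)=\psi(x')=s$ and $x'\in(W_s\cap\Lambda)x$. No vertex $x$ is isolated. Indeed, for all $\lambda\in\Lambda$ near $1$ we have $\psi(\lambda x)=\psi^*(\lambda x)=\psi^*(x)=\psi(x)$, and some such $\lambda$ moves $x$. Take a partition as in Lemma~\ref{lem:parts}. Let $b_n$ be $0$ at one point of each part, chosen in a Borel way, and $1$ elsewhere. For each ordered pair $x',x''$ in the part of $x$, take the first $\lambda\in W_s^3\cap\Lambda$ with $\lambda x'=x''$, and let $S_n(x)$ be the set of these elements. This completes stage $n$.

Now let $x_0\in\bigcap_nX_n$ and $r\in2^\N$. Recursively, let $\lambda_n$ be the first element of $S_n(x_n)$ such that $x_{n+1}:=\lambda_nx_n$ lies in the stage-$n$ part of $x_n$ and $b_n(x_{n+1})=r(n)$. This move preserves $\varphi_n$, $k_n$ and $S_n$. Hence $\gamma_n:=\lambda_{n-1}\dotsm\lambda_0$ lies in $S_{n-1}(x_n)\dotsm S_0(x_n)$. By \eqref{eq:small}, the $\gamma_n$ converge to some $\gamma\in G$, and for every $m$,
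\[
d_r(\gamma\gamma_m^{-1},1)\le\sum_{n\ge m}d_r(\lambda_n,1)<2^{-k_m(x_m)}.
\]
So $\gamma x_0\in V_{k_m(x_m)}x_m$, which gives $\varphi_m^*(\gamma x_0)=\varphi_m(x_m)$. In particular, $r(n)$ is an entry of $\varphi^*_{n+1}(\gamma x_0)$. Thus $\Phi(x_0,r):=\gamma x_0$ is a Borel map whose value determines $r$.

By Proposition~\ref{prop:select}, there is a Borel $h:X\to\bigcap_nX_n$ with $h(x)\in Gx$. Take a Borel injection $\kappa:X\times2^\N\to2^\N$, and put $J(x,r):=\Phi(h(x),\kappa(x,r))$.
\end{proof}

\subsection{Lifting classwise isomorphisms}\label{sec:lift}

\begin{lemma}\label{lem:sb}
Every classwise Borel isomorphism between absorbing equivalence relations is induced by a Borel isomorphism.
\end{lemma}
\begin{proof}
Let $f:X\to X'$ be one of the two reductions, let $J'$ witness absorption on $X'$, and let $\kappa:X\to2^\N$ be a Borel injection. Then $x\mapsto J'(f(x),\kappa(x))$ is a Borel injection inducing the same map on classes as $f$. Do the same in the other direction. The Schr\"oder--Bernstein bijection built from these two injections is Borel. At each point it agrees with one of them or with the inverse of the other, so it induces the given map on classes.
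\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an action of $G$, make it continuous, and let $R=G\times X$ be the action groupoid. Its source map is open. Cancellation holds because $(a'',a',c')\mapsto a''a'^{-1}c'$ is continuous and sends $(a,a,c)$ to $c$. The converse assertion is Theorem~\ref{thm:rep}.

This gives (b)$\Rightarrow$(c)$\Rightarrow$(a), since $E\times I$ is classwise Borel isomorphic to $E$. For (a)$\Rightarrow$(b), suppose $E$ is classwise Borel isomorphic to the orbit equivalence relation $F$ of a $G$-action. By Lemma~\ref{lem:sb}, $E\times I$ is Borel isomorphic to $F\times I$, which is induced by $G\times2^\N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose $E$ is induced by a continuous action. We have just seen (a). An orbit is countable exactly when its stabilizers are open, which is a Borel condition; this gives (b). On $X\setminus X_c$, Theorem~\ref{thm:code} and Lemma~\ref{lem:sb} give a Borel isomorphism from $E$ to $E\times I$. Transporting translation in the second coordinate gives (c).

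Conversely, assume (a)--(c). By Theorem~\ref{thm:rep}, there are Borel maps $f:X\to X'$ and $f':X'\to X$ forming a classwise Borel isomorphism with the orbit equivalence relation $F$ of some $G$-action on $X'$. On $X\setminus X_c$, the relation $E$ is absorbing, by (c) and Theorem~\ref{thm:code}. So by Lemma~\ref{lem:sb}, it is Borel isomorphic there to $(F|f'^{-1}(X\setminus X_c))\times I$, an orbit equivalence relation.

For $x\in X_c$, let
\[
T_x:=\{w\in X\mid f'(gf(x))=w\text{ for nonmeager many }g\in G\}.
\]
This is a nonempty subset of the countable set $[x]_E$, and it depends only on that class. The relation $w\in T_x$ is Borel. Since $x\,E\,x'$ holds exactly when $T_x\cap T_{x'}\ne\emptyset$, the relation $E|X_c$ is Borel by Lusin--Novikov. By \cite{FM}, it is induced by a countable group. The product of the two groups now acts on $X$, each factor acting trivially on the other piece, and it induces $E$.
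\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The first assertion follows from Theorem~\ref{thm:code} and Lemma~\ref{lem:sb}. If $E,F$ are Borel and bireducible, then by Theorem~\ref{thm:chen}(c) and the first assertion, each is Borel isomorphic to the restriction of the other to an invariant Borel set. Schr\"oder--Bernstein then gives an isomorphism.

For the last assertion, use Theorem~\ref{thm:chen}(b) to find a free $G$-action whose orbit equivalence relation $F$ is bireducible with $E$. Then $F\times I$ is Borel, has uncountable classes, and is induced by a free action of $G\times2^\N$. It is bireducible with $E$, hence isomorphic to $E$.
\end{proof}

\section{Examples}

We begin with two sources of presentations that need not be groupoids.

\begin{example}[no associativity]\label{ex:loop}
Let $R$ satisfy all of Definition~\ref{def:pres} except possibly cancellation. Suppose there is a continuous product $bc$, defined when $\sigma(b)=\tau(c)$ and leading from $\sigma(c)$ to $\tau(b)$, such that $a(a^{-1}c)=c$ whenever $\tau(a)=\tau(c)$. Then continuity of $(a'',a',c')\mapsto a''(a'^{-1}c')$ at $(a,a,c)$ gives cancellation.
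\end{example}

\begin{example}[proof of Corollary~\ref{cor:kan}]\label{ex:kan}
Recall that a horn map sends a triangle to the pair of its edges meeting at a specified vertex. Let $R$ consist of two copies of $X_1$, one for each orientation. Any $c,a\in R$ with $\tau(c)=\tau(a)$ form a horn of one of the three kinds, so they are two sides of a triangle $t$. Its third side $b$ joins $\sigma(c)$ and $\sigma(a)$. Hence $\wt R$ is transitive, and taking $c=a$ shows that it is reflexive. So $\wt R$ is the connectedness relation.

Let $O\ni c$ be open. By openness at $t$ of the horn map for the sides $b,a$, there are open $B\ni b$ and $A\ni a$ such that every horn from $B\times A$ has a filler with third side in $O$. By openness at $t$ of the horn map for the sides $c,a$, after shrinking $A$ there is an open $C\ni c$ such that every horn from $C\times A$ has a filler with third side in $B$. Filling twice shows that $\wt C\wt A^{-1}\wt A\subseteq\wt O$. So $R$ is a Polish presentation, and Theorem~\ref{thm:rep} applies.
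\end{example}

The remaining examples show that neither axiom can be dropped from Theorem~\ref{thm:main}, and that a presentation alone does not give an action on the same space.

\begin{example}[cancellation is needed]
Let $E_1$ be eventual equality on $(2^\N)^\N$. Let $R$ be the disjoint union over $n$ of the spaces of pairs that agree from coordinate $n$ on. Overtness holds, but $E_1$ is not Borel reducible to any orbit equivalence relation \cite{KL}.
\end{example}

\begin{example}[overtness is needed; cf.\ {\cite[\S1.1]{C25}}]
Let $E$ be the kernel of a continuous map $\N^\N\to2^\N$ with non-Borel image. Then $R=E$ is a Polish groupoid, so cancellation holds. But a Borel reduction from an orbit equivalence relation to equality has Borel image, by Theorem~\ref{thm:chen}(c). So $E$ is not classwise Borel isomorphic to an orbit equivalence relation.
\end{example}

\begin{example}[the factor $I$ is needed]\label{ex:compact}
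Let $X$ be the space of pairs $(K,p)$ with $K\subseteq2^\N$ compact and $p\in K$, and let $E$ be equality of first coordinates. The map $(K,p)\mapsto K$ is open for the Vietoris topology, so $R=E$ is a Polish presentation. By Hurewicz's theorem \cite[27.5]{Kec}, the set of countable compact sets is not Borel. Pulling back along $K\mapsto(K,\min K)$ shows that $X_c$ is not Borel either. Hence $E$ is not an orbit equivalence relation, although $E\times I$ is one.
\end{example}

\end{document}
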